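\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Lie}{Lie}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\M{\mathcal M}
\def\cP{\mathcal P}
\def\cT{\mathcal T}
\def\cD{\mathcal D}
\def\cH{\mathcal H}
\def\cR{\mathcal R}
\def\ft{\mathfrak t}
\def\fg{\mathfrak g}
\def\bw{\mathbf w}
\def\bu{\mathbf u}

\begin{document}

\title{Intersection numbers of polygon spaces in higher rank}
\author{Claude}
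\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the spaces $\M(\lambda_1,\ldots,\lambda_m)$ of closed polygons whose edges are $n\times n$ Hermitian matrices with prescribed spectra. For $n=2$ these are polygons in $\R^3$, and Agapito and Godinho found a recursion in $m$ for their intersection numbers. We prove that a recursion of the same form, valid for all intersection numbers and with coefficients independent of the spectra, exists if and only if $m\geq n+2$. The proof identifies the residues that govern these numbers with linear forms on a root space of a Kac--Moody algebra. We also obtain a recursion for every compact semisimple group, for $m$ beyond an explicit bound.
\end{abstract}

\maketitle

\section{Introduction}

Fix $n\geq2$. Let $\ft=\{x\in\R^n\mid\sum x_a=0\}$, $W=S_n$ and $N=\binom n2$. For $\lambda=(\lambda_1,\ldots,\lambda_m)\in\ft^m$, the polygon space is
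$$
\M(\lambda)=\Big\{(A_1,\ldots,A_m)\ \Big|\ A_i \text{ Hermitian with spectrum }\lambda_i,\ \sum A_i=0\Big\}\Big/SU(n).
$$
For general $\lambda$ it is empty or a symplectic manifold of dimension $2d_m$, where $d_m=(m-2)N-(n-1)$. Its rational cohomology is generated by the classes $c_{i,a}$ of the eigenlines of the edges. We write $\cP_m$ for the space of homogeneous polynomials of degree $d_m$ over $\Q$ in the differences $c_{i,a}-c_{j,b}$. The intersection numbers of $\M(\lambda)$ are the integrals of the elements of $\cP_m$.

When $n=2$ we recover polygons in $\R^3$, whose cohomology rings are described in \cite{HK} and whose intersection numbers were computed by Takakura \cite{T} and Konno \cite{Ko}. Adapting work of Weitsman \cite{W}, Agapito and Godinho \cite[Theorem 1.1]{AG} expressed each of these numbers through the spaces in which two edges of lengths $\alpha_i,\alpha_j$ are replaced by one of length $|\alpha_i\pm\alpha_j|$. Iteration gives a signed count of triangles. Such counts were studied further by Nekrasov, Panina and Zhukova \cite{NPZ}, and Nekrasov and Panina \cite{NP} treated a larger class of compactifications of $\M_{0,m}$. In higher rank, Suzuki and Takakura \cite{ST} computed the volumes, and Jeffrey and Ji \cite{JJ} wrote the intersection numbers as Jeffrey--Kirwan residues \cite{JK}. These formulas treat one value of $m$ at a time, and we know of no earlier extension of the recursion of \cite{AG} to all intersection numbers in higher rank.

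Our main result gives this extension and its exact range. Parallel edges are replaced by commuting ones. For $i<j$ and $w\in W$, let $\lambda_{ij}^w\in\ft^{m-1}$ be obtained from $\lambda$ by deleting $\lambda_i$ and replacing $\lambda_j$ with $\lambda_j+w\lambda_i$. Genericity and orientations are defined in Section~\ref{se:2}.

\begin{Theorem}\label{thm:main}
Let $n\geq2$ and $m\geq4$.
\begin{enumerate}
\item If $m\geq n+2$, there are linear maps $R_{ij}^w:\cP_m\to\cP_{m-1}$ such that
\begin{equation}\label{eq:main}
\int_{\M(\lambda)}P=\sum_{i<j}\ \sum_{w\in W}\ \int_{\M(\lambda_{ij}^w)}R_{ij}^w(P)
\end{equation}
for every $P\in\cP_m$ and every generic $\lambda$. If $m\geq2n$, the terms with $j=m$ suffice.
\item If $m\leq n+1$, there is a generic $\lambda$ for which $\M(\lambda)$ is nonempty and every $\M(\lambda_{ij}^w)$ is empty. Thus no such recursion exists, even with coefficients depending on $\lambda$.
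\end{enumerate}
\end{Theorem}

The recursion of \cite{AG} extends directly to polynomials divisible by $\prod_{a<b}(c_{i,a}-c_{i,b})$ for some $i$ (Example~\ref{ex:euler}). Such polynomials account for all top classes when $n=2$. The difficulty for $n>2$ lies in the remaining ones. Iterating \eqref{eq:main} gives the counterpart of the count of triangles.

\begin{Corollary}
Let $m\geq n+2$ and $P\in\cP_m$. There are polynomials $Q_{\pi,\bw}\in\cP_{n+1}$, indexed by the partitions $\pi$ of $\{1,\ldots,m\}$ into $n+1$ blocks $B_0,\ldots,B_n$ and by $\bw\in W^m$, such that for every generic $\lambda$
$$
\int_{\M(\lambda)}P=\sum_{\pi,\bw}\ \int_{\M\left(\sum_{i\in B_0}w_i\lambda_i,\ \ldots,\ \sum_{i\in B_n}w_i\lambda_i\right)}Q_{\pi,\bw}.
$$
\end{Corollary}

The maps $R_{ij}^w$ are not unique. They can be computed from a finite linear system over $\Q$ that does not involve $\lambda$, but we do not give a closed formula for them in general.

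In Section~\ref{se:2} we attach to $P$ an array $\rho(P)$ of rational functions that determines its integral for all $\lambda$. In Sections~\ref{se:3} and~\ref{se:4} we find exactly which arrays occur, and show that they form the dual of a root space of a star-shaped Kac--Moody algebra. Sections~\ref{se:5} and~\ref{se:6} deduce the recursion, and Section~\ref{se:7} shows that its range is optimal. In Section~\ref{se:8} we prove the following by a different argument.

\begin{Theorem}\label{thm:general}
For a compact connected semisimple group of rank $r$ with $N$ positive roots, a recursion \eqref{eq:main}, with $j=m$ only, holds whenever $m\geq N+r+2$.
\end{Theorem}

We have not determined the optimal bound for groups other than $SU(n)$.

Several ingredients come from elsewhere. The duality between rational functions and free Lie algebras, and its relation with Kac--Moody algebras, is taken from Schechtman and Varchenko \cite{SV}. Root spaces and Lie brackets appear in the topology of quiver moduli in \cite{CV,GJT}. The polynomial $\theta$ of Section~\ref{se:4} is modelled on the vertex operator realization of a Chevalley generator \cite{Bo}. Generation by merging tensor factors is the idea behind Snowden's $\Delta$-modules \cite{Sn}.

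\section{Setting and the residue formula}\label{se:2}

Let $m\geq3$. For a root $\alpha=e_a-e_b$ put $x_\alpha=x_a-x_b$, and let $s_\alpha=s_{ab}$ be the corresponding transposition. The roots with $a<b$ are positive, and $\Delta(x)=\prod_{a<b}(x_a-x_b)$. We call $\lambda$ \emph{generic} if
$$
\sum_{i=1}^m\sum_{a\in S_i}\lambda_{i,a}\neq0\qquad\text{whenever }0<|S_1|=\cdots=|S_m|<n,
$$
and \emph{regular} if $\Delta(\lambda_i)\neq0$ for all $i$. If $\lambda$ is generic, so is every $\lambda_{ij}^w$.

Let $\lambda$ be generic and regular. The edges of a polygon have no common proper nonzero invariant subspace, so $\M(\lambda)$ is a smooth symplectic quotient of a product of flag manifolds. Let $c_{i,a}$ be the rational Chern class of the dual of the $\lambda_{i,a}$-eigenline of $A_i$. Then $[\omega]=\sum\lambda_{i,a}c_{i,a}$. Also $\sum_ac_{i,a}=0$, so the differences of these classes generate the same ring as the classes do. We orient $\M(\lambda)$ by $\prod_i\sgn\Delta(\lambda_i)$ times the symplectic orientation.

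Let $f$ be a rational function on $\ft$ with poles on the root hyperplanes. Denote by $\check f$ the distribution supported in the cone of positive roots whose Laplace transform is $f$, with Lebesgue measure normalized by the root lattice. Off the hyperplanes spanned by roots, $\check f$ is locally polynomial. For $\bw\in W^{m-1}$ put
$$
\xi_\bw=\lambda_m+\sum_{j<m}w_j\lambda_j,\qquad \varepsilon(\bw)=\prod_{j<m}\sgn w_j.
$$
Genericity says that all $\xi_\bw$ avoid these hyperplanes. With $H=(\Delta^{2-m})^{\vee}$, the volume is
\begin{equation}\label{eq:vol}
\int_{\M(\lambda)}e^{\omega}=(-1)^N\sum_{\bw\in W^{m-1}}\varepsilon(\bw)H(\xi_\bw).
\end{equation}
Indeed, for dominant $\lambda_i$, the leading term of Steinberg's multiplicity formula gives the volume as $\sum\varepsilon(\bw)H(w_0\lambda_m+\sum w_j\lambda_j)$, where $w_0$ is the longest element (see \cite{ST}). The sum in \eqref{eq:vol} is alternating in each $\lambda_j$ with $j<m$. It is alternating in $\lambda_m$ too, because its Laplace transform $\Delta^{2-m}\prod_{j<m}\sum_w\sgn(w)e^{\langle w\lambda_j,x\rangle}$ is entire and alternating. This gives \eqref{eq:vol}.

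Let $\cT_n$ be the $\Q$-span of the fractions $1/\prod_{\alpha\in\sigma}x_\alpha$, where $\sigma$ is a basis of $\ft$ consisting of roots. We use the following result of Brion and Vergne \cite[Section 2]{BV}. The rational functions with poles on a central essential arrangement are the direct sum of the span of such fractions and the span of the partial derivatives. Let $\pr$ be the resulting projection onto $\cT_n$.

If $g$ is homogeneous of degree $2-n$, then $\check g$ has degree $-1$, so it vanishes wherever it is polynomial. The same then holds for $(\partial g)^\vee$. Hence $\check f(\xi_\bw)=(\pr f)^\vee(\xi_\bw)$ for $f$ of degree $1-n$.

For $P\in\cP_m$, let $P_\bw(x)$ be obtained by substituting $c_{m,a}=x_a$ and $c_{j,a}=x_{w_j(a)}$ for $j<m$. Put
$$
\rho_\bw(P)=\varepsilon(\bw)\,\pr\frac{P_\bw}{\Delta^{m-2}}\in\cT_n.
$$
Applying $P(\partial/\partial\lambda)$ to \eqref{eq:vol} gives the residue formula (compare \cite{JJ})
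\begin{equation}\label{eq:res}
\int_{\M(\lambda)}P=(-1)^N\sum_{\bw\in W^{m-1}}\rho_\bw(P)^\vee(\xi_\bw).
\end{equation}

\begin{Remark}
The right side of \eqref{eq:res} is locally constant on the set of generic $\lambda$. If $\lambda$ is generic but not regular, we define $\int_{\M(\lambda)}P$ by \eqref{eq:res}. It is then the integral over $\M(\lambda')$ for any nearby regular $\lambda'$. This space is a flag bundle over $\M(\lambda)$, so multiplying by the vertical Euler class recovers the usual intersection numbers of $\M(\lambda)$. In particular, quotients of products of projective spaces or Grassmannians are included.
\end{Remark}

\section{Admissible arrays}\label{se:3}

Let $L$ be a partition of the set $\{1,\ldots,n\}$. A root $e_a-e_b$ \emph{lies in} $L$ if $a$ and $b$ belong to the same block. These roots span a space $\ft_L$, whose dimension is the \emph{rank} of $L$, and their reflections generate a subgroup $W_L$. Let $\cT(L)$ be the span of the fractions $1/\prod_{\alpha\in\sigma}x_\alpha$, with $\sigma$ a basis of $\ft_L$ consisting of roots. Put $\cT=\bigoplus_L\cT(L)$. We multiply elements of $\cT(L)$ and $\cT(L')$ as functions if $\ft_L\cap\ft_{L'}=0$, and otherwise declare the product to be zero. This makes $\cT$ a commutative algebra with an action of $W$.

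Let $F$ be a finite set of edges. For $j\in F$ let $E_j$ be a copy of $\Q[W]$, with $W$ acting on the left, and put $E_F=\bigotimes_{j\in F}E_j$. We write tensor products over disjoint sets of edges as ordinary products. An element of $W$ acts on $E_F\otimes\cT$ through all the factors, including $\cT$. We write $s^{(j)}$ for the action of $s$ on $E_j$ alone.

A vector is \emph{$\alpha$-odd} or \emph{$\alpha$-even} if $s_\alpha$ acts on it by $-1$ or $+1$. The space $E_F$ is graded by the number of $\alpha$-odd factors, which we call the \emph{$\alpha$-level}.

\begin{Definition}
An element of $E_F\otimes\cT(L)$ is \emph{admissible} if, for each root $\alpha$, its residue along $x_\alpha=0$ has no component of $\alpha$-level $0$ or $1$. These elements form the space $U_F(L)$. We put $U_F=\bigoplus_LU_F(L)$, and write $U_F^p$ for the sum over the partitions of rank $p$.
\end{Definition}

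The space $U_F$ is stable under $W$ and under right translation in each $E_j$. Moreover $U_F^0=E_F$ and $U_F\,U_{F'}\subset U_{F\sqcup F'}$.

If $\{b\}$ is a block of $L$ and $f\in E_F\otimes\cT(L)$, we define
\begin{equation}\label{eq:delta}
\delta_bf=\sum_{a\neq b}\frac1{x_b-x_a}\Big((1-s_{ab})f-\sum_{j\in F}(1-s^{(j)}_{ab})f\Big).
\end{equation}
On the other summands of $E_F\otimes\cT$ we put $\delta_b=0$. The next two statements are proved in Section~\ref{se:4}.

\begin{Proposition}\label{prop:gen}
We have $\delta_bU_F^{p-1}\subset U_F^p$. For $p\geq1$, the space $U_F^p$ is spanned by the components in the various $U_F(L)$ of the elements $\delta_bf$, with $f\in U_F^{p-1}$ and $1\le b\le n$.
\end{Proposition}

\begin{Theorem}\label{thm:real}
Let $m\geq3$ and $F=\{1,\ldots,m-1\}$. The image of the map
$$
\rho:\cP_m\to E_F\otimes\cT_n,\qquad \rho(P)=\sum_\bw w_1\otimes\cdots\otimes w_{m-1}\otimes\rho_\bw(P),
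$$
is exactly $U_F^{n-1}$.
\end{Theorem}

\section{Root spaces of a Kac--Moody algebra}\label{se:4}

Let $F=\{1,\ldots,m-1\}$, with $m\ge1$. Let $\fg$ be the Kac--Moody algebra over $\Q$ whose diagram has a central vertex $0$ and $m$ arms, each with $n-1$ further vertices. Grade $\fg$ by the coefficient of the simple root $\alpha_0$. Then $\fg_0$ is the sum of its center and $\mathfrak{sl}_n^{\oplus m}$, while $\fg_1=V:=(\Q^n)^{\otimes m}$ and $\fg_{-1}=V^*$. We need three facts.

\smallskip
(a) \emph{The algebra $\fg_{>0}$ is the quotient of the free Lie algebra $\Lie(V)$ by the ideal generated by}
\begin{equation}\label{eq:rel}
\bigoplus_{i=1}^m\Big(\Lambda^2\Q^n\Big)_{i}\otimes\bigotimes_{j\neq i}\Big(S^2\Q^n\Big)_j\ \subset\Lambda^2V.
\end{equation}
This is the Serre presentation (compare \cite[Section 4]{Mo}). More precisely, by the theorem of Garland and Lepowsky \cite{GL}, $H_2(\fg_{>0})$ has one irreducible summand for each minimal coset representative of length two. These are the elements $s_0s_i$, with $i$ adjacent to $0$. The summands have lowest weights $2\alpha_0+\alpha_i$, and are those in \eqref{eq:rel}.

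\smallskip
(b) \emph{No nonzero element of $\fg_p$, $p\geq2$, commutes with $\fg_{-1}$.} The elements that do so form a finite-dimensional $\fg_0$-module. A lowest weight vector of it commutes with all the negative Chevalley generators, and so is zero by \cite[Lemma 1.5]{Kac}.

\smallskip
(c) \emph{For $y,y'\in V$ and $\eta\in V^*$ we have $[[y,\eta],y']=(\eta\otimes1)\,\Omega(y\otimes y')$, where}
$$
\Omega=2-m+\sum_{i=1}^ms^{(i)}
$$
\emph{and $s^{(i)}$ exchanges the two $i$-th factors of $V\otimes V$.} By invariance of the bilinear form, the identity holds with $\Omega$ the split Casimir element of $\fg_0$. This acts as $\sum s^{(i)}$ plus a constant, and the constant is fixed by $(\alpha_0,\alpha_0)=2$.

\smallskip
We also use the $S_p$-equivariant perfect pairing between $\cT_p$ and the multilinear Lie polynomials in $y_1,\ldots,y_p$ \cite{SV}. It is determined by $\langle1,y_1\rangle=1$ and
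\begin{equation}\label{eq:pair}
\big\langle f,\ \ell([y_b,y_a],\ldots)\big\rangle=\big\langle\Res_{x_b=x_a}f,\ \ell(y_a,\ldots)\big\rangle .
\end{equation}
It identifies the linear forms on $\Lie_p(V)$ with the $S_p$-equivariant maps $V^{\otimes p}\to\cT_p$. A basis vector of $V^{\otimes p}$ is a \emph{labelling}: it gives each of the $p$ slots a label in $\{1,\ldots,n\}$ for each of the $m$ edges.

\begin{proof}[Proof of Proposition~\ref{prop:gen}]
Decompose each $E_j$ according to the cosets $W_Lv$. This writes $U_F(L)$ as a direct sum of tensor products of the analogous spaces for the blocks of $L$. The $L$-component of $\delta_b$ acts only on the factor whose block contains $b$. It therefore suffices to treat, for each $n$, the partition with one block.

Let $\nu$ be the weight in which each label occurs once for each edge. A linear form on $\Lie_n(V)_\nu$ is given by its values on the labellings in which slot $a$ has labels $(w_1^{-1}a,\ldots,w_{m-1}^{-1}a,a)$. Thus $\Lie_n(V)_\nu^*=E_F\otimes\cT_n$. By \eqref{eq:pair}, such a form kills the ideal in (a) exactly when its residues have no part of level $0$ (the summand $i=m$) or level $1$ (the summands $i<m$). Hence
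$$
U_F^{n-1}=(\fg_\nu)^*.
$$

Let $\eta_\bu\in V^*$ be the dual basis vector with labels $\bu=(u_1,\ldots,u_m)$. Bracketing with $\eta_\bu$ maps $\fg_\nu$ to the weight space $\fg_{\nu(\bu)}$ in which these labels are omitted. As above, $(\fg_{\nu(\bu)})^*$ is the part of $U_F(L)$ supported where $w_j(u_j)=u_m$ for all $j$. Here $L$ consists of $\{u_m\}$ and its complement.

For each $b$, a multilinear Lie polynomial can be written as $\sum_{a\neq b}\ell_a([y_b,y_a],\ldots)$. So (c) and \eqref{eq:pair} show that the transpose of $[\,\cdot\,,\eta_\bu]$ is
\begin{equation}\label{eq:transp}
g\longmapsto\sum_b\sum_{a\neq b}\frac{\Omega_{ab}\,g^{[b]}}{x_b-x_a},
\end{equation}
where $g^{[b]}$ applies $\eta_\bu$ to slot $b$ and $g$ to the other slots.

Evaluate \eqref{eq:transp} on a labelling in which each slot $a$ has last label $a$. The part $1-\sum_{j\in F}(1-s^{(j)})$ of $\Omega$ contributes only for $b=u_m$. The part $s^{(m)}$ contributes only for $a=u_m$, and by equivariance of $g$ it gives the terms $-s_{u_mb}\,g/(x_{u_m}-x_b)$. So \eqref{eq:transp} is $\delta_{u_m}$, which therefore preserves admissibility. By (b), these transposes are jointly surjective.
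\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
To a labelling of weight $\nu$ assign the function
$$
\Phi(P)=\frac{\Delta(x)^2\,P(c)}{\prod_{i=1}^m\Delta(c_i)},
$$
where $c_{i,u}=x_a$ if slot $a$ has label $u$ for edge $i$. This assignment is $S_n$-equivariant, and $\pr\Phi(P)=\rho(P)$.

Fix a root $\alpha$ and a set $J\subset F$ with $|J|=m-2$. Applying $\prod_{j\in J}(1+s_\alpha^{(j)})$ to $\Phi(P)$ antisymmetrizes $P$ in $m-2$ disjoint pairs of variables. This produces a factor $x_\alpha^{m-2}$, which cancels the pole along $x_\alpha=0$. The projection has no pole there either, by the Brion--Vergne decomposition for the arrangement without $\alpha$. (For $n=2$ the function is zero.) As $J$ is arbitrary, the residue of $\rho(P)$ has level at least $2$. So $\rho(P)$ is admissible.

We prove surjectivity by induction on $n$, the case $n=1$ being trivial. By the preceding proof, it suffices to realize the elements \eqref{eq:transp}. Permuting the labels of an edge, together with its variables, changes $\Phi$ only by a sign. We may thus take $\bu=(1,\ldots,1)$. By induction $g=\pr\Phi(Q)$ for a polynomial $Q$ in the differences of the $c_{i,u}$ with $u\geq2$. Let $\theta$ be the coefficient of $z^{-1}$ in the expansion at infinity of
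$$
\frac{\prod_{u=1}^n(z-c_{m,u})^{m-2}}{\prod_{i=1}^m(z-c_{i,1})}.
$$
It is translation invariant of degree $(m-2)(n-1)-1$, so $Q\theta\in\cP_m$. We claim that $-\pr\Phi(Q\theta)$ equals \eqref{eq:transp}.

Fix a labelling, and let $k_a$ be the number of edges for which slot $a$ has label $1$. Put $\chi(z)=\prod_a(z-x_a)$ and $\widetilde Q=Q/\prod_i\Delta(c_{i,2},\ldots,c_{i,n})$. Then
$$
\Phi(Q\theta)=\frac{\Delta(x)^2\,\widetilde Q}{\prod_a\chi'(x_a)^{k_a}}\ \sum_b\Res_{z=x_b}\prod_a(z-x_a)^{m-2-k_a}.
$$
Both sides of the claim vanish unless $k_b\geq m-1$ for some $b$. This $b$ is unique because $m\geq3$. For a function $f$ independent of $x_b$, we have $\pr(f/(x_b-x_a))=(\pr f)/(x_b-x_a)$. Indeed, $\partial_a+\partial_b$ and the $\partial_c$ with $c\neq a,b$ all kill $x_b-x_a$.

If $k_b=m$, the double pole gives
$$
\Phi(Q\theta)=(m-2)\sum_{a\neq b}\frac{\Phi(Q)}{x_b-x_a}.
$$
This matches the term $2-m$ of $\Omega$.

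Suppose that $k_b=m-1$, and that the remaining label $1$ lies in slot $a$ for edge $i$. Let $\Delta_0$ and $\chi_0$ be the analogues of $\Delta$ and $\chi$ with $x_a,x_b$ omitted. The simple pole gives
$$
\Phi(Q\theta)=-\frac{\Gamma}{x_b-x_a},\qquad\Gamma=\Delta_0^2\,\chi_0(x_a)\,\chi_0(x_b)\,\widetilde Q.
$$
The variable $x_b$ enters $\widetilde Q$ only through edge $i$, whose denominator is $\pm\Delta_0\chi_0(x_b)$. So $\Gamma$ is a polynomial in $x_b$. Polynomials in $x_b$ are derivatives, so under $\pr$ we may replace $\Gamma$ by $\Gamma|_{x_b=x_a}$. This is $\Phi(Q)$ at the labelling obtained by applying $s_{ab}^{(i)}$ and deleting slot $b$. It matches the term $s^{(i)}$ of $\Omega$, and the claim follows.
\end{proof}

\section{Composition of arrays}\label{se:5}

Let $*$ be an auxiliary edge, and write $S*$ for $S\sqcup\{*\}$. We denote by $v_*$ the copy of $v\in\Q[W]$ in $E_*$. For $G=\sum_{v\in W}G_v\,v_*\in U_{S*}$ and $f\in U_F$, with $S\cap F=\varnothing$, put
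$$
G\circ f=\sum_{v\in W}G_v\cdot v(f).
$$
This substitutes $v(f)$ for $v_*$, which is a $W$-equivariant operation. In particular it is associative: $G\circ(G'\circ f)=(G\circ G')\circ f$.

Call a pair $G\in U_{S*}(L)$, $f\in U_F(L')$ \emph{normalized} if $\ft_L\cap\ft_{L'}=0$ and $G_v=0$ for $v\notin W_L$. Then $G\circ f$ belongs to the single partition whose span is $\ft_L+\ft_{L'}$. Every composition is a sum of normalized ones: split $G$ according to the cosets $W_Lv_0$, translate each part on the right by $v_0^{-1}$, and replace $f$ by $v_0f$.

\begin{Lemma}\label{le:comp}
We have $G\circ f\in U_{S\sqcup F}$. If the pair is normalized and $\{b\}$ is a block of both $L$ and $L'$, then
$$
\delta_b(G\circ f)=(\delta_bG)\circ f+G\circ(\delta_bf).
$$
\end{Lemma}

\begin{proof}
We may assume that the pair is normalized. If $\alpha$ does not lie in $L$, the pole along $x_\alpha=0$ comes from the admissible elements $v(f)$. If $\alpha$ lies in $L$, no $v(f)$ with $v\in W_L$ has such a pole. The map $v_*\mapsto v(f)|_{x_\alpha=0}$ then sends $\alpha$-odd vectors to elements of odd level, so the substitution does not lower the level of the residue of $G$.

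For the second assertion, note that $\delta_b$ commutes with $W_L$. Let $s=s_{ab}$, and compare the coefficients of $1/(x_b-x_a)$ in \eqref{eq:delta}. The term $-(1-s^{(*)})G$ of $\delta_bG$ contributes $-\sum_vG_v\,(1-s)v(f)$. This cancels the contribution of $1-s$ to $\sum_vG_v\,\delta_b(vf)$. The remaining terms are those of $\delta_b(G\circ f)$.
\end{proof}

For an $\alpha$-odd vector $h\in E_j$ and $f\in U_F$, with $j\notin F$, put
$$
X_\alpha(h)f=\frac h{x_\alpha}(f-s_\alpha f)=\frac{h\,(1-s_\alpha)_*}{x_\alpha}\circ f .
$$
This is admissible by Lemma~\ref{le:comp}.

\begin{Lemma}\label{le:odd}
Let $h$ and $f$ be as above. If $hf/x_\alpha$ is admissible, then it lies in $X_\alpha(h)U_F+hU_F$.
\end{Lemma}

\begin{proof}
Put $f^+=(f+s_\alpha f)/2$. Then $hf^+/x_\alpha=hf/x_\alpha-\frac12X_\alpha(h)f$ is admissible. So in each component of $f^+/x_\alpha$, the residue along $x_\alpha=0$ has level at least $1$. This residue is the restriction of an $s_\alpha$-invariant function, so its level is even, hence at least $2$. The other residues have level at least $2$ because $f^+\in U_F$. Thus $f^+/x_\alpha\in U_F$.
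\end{proof}

We now introduce the subspaces that express the recursion. Consider the following elements of $U_F$:
\begin{enumerate}
\item[(i)] $gf$, with $g\in E_j$ and $f\in U_{F\setminus j}$;
\item[(ii)] $G\circ(gg')$, with $g\in E_i$, $g'\in E_j$ and $G\in U_{(F\setminus\{i,j\})*}$;
\item[(iii)] the admissible elements $hf/x_\alpha$, with $h\in E_j$ $\alpha$-odd and $f\in U_{F\setminus j}$.
\end{enumerate}
Type (i) corresponds to merging edge $j$ with the last edge of the polygon, and type (ii) to merging edges $i$ and $j$. Type (iii) is needed only for the induction. Let $\cD_F^0$ be the span of type (i), $\cD_F$ the span of types (i) and (ii), and $\cH_F$ the span of all three. Each of these families is stable under $W$ and under multiplication by admissible elements on other edges.

\begin{Lemma}\label{le:Y}
Let $Y=g_1g_2/x_\beta$, where $g_1\in E_1$ and $g_2\in E_2$ are $\beta$-odd and $1,2\notin F$. Then $Y\cH_F\subset\cD_{F\cup\{1,2\}}$.
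\end{Lemma}

\begin{proof}
By Lemma~\ref{le:odd} it suffices to treat $Yf'$ with $f'=X_\alpha(h)f$. We may assume $\alpha\neq\pm\beta$, since otherwise the product is zero.

Give $E_2$ an invariant inner product. A $\beta$-odd vector orthogonal to all $(1-s_\beta)e$ with $e$ $\alpha$-even is orthogonal to all such $e$, and hence is $\alpha$-odd. By linearity we are reduced to two cases.

If $g_2$ is also $\alpha$-odd, then $G=g_1g_2(1-s_\alpha)_*/(x_\alpha x_\beta)$ is admissible. So $Yf'=h\,(G\circ f)$ is of type (i).

If $g_2=(1-s_\beta)e$ with $e$ $\alpha$-even, then
$$
Yf'=X_\beta(g_1)(ef')-(s_\beta e)\,X_\beta(g_1)f'.
$$
The last term is of type (i). Since $eh$ is $\alpha$-odd,
$$
X_\beta(g_1)(ef')=\tfrac12\Big(X_\beta(g_1)\,X_\alpha\big((1-s_\alpha)_*\big)f\Big)\circ(eh),
$$
which is of type (ii).
\end{proof}

Let $\cR_S^q\subset U_{S*}^q$ be the span of the compositions $G_1\circ G_2$, where
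$$
G_1\in U^{q_1}_{\{j\}*},\qquad G_2\in U^{q-q_1}_{(S\setminus j)*},\qquad j\in S,\qquad q_1<q.
$$

\begin{Lemma}\label{le:red}
Let $q\geq1$.
\begin{enumerate}
\item If $|S|\geq3$, then $U^q_{S*}=\cR_S^q$.
\item If $S=\{1,2\}$, then $U^1_{S*}$ is spanned by $\cR_S^1$ and the elements $Yv_*$, with $Y$ as in Lemma~\ref{le:Y}.
\item If $S=\{1,2\}$, then $U^2_{S*}=\cR_S^2+U_S^2\,E_*$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The space $U^1_{S*}$ is spanned by products of eigenvectors of some $s_\alpha$, at least two of them odd, divided by $x_\alpha$. Choose two odd factors. If some $j\in S$ is not among them, the element has the form $gG_2=(g1_*)\circ G_2$ with $g\in E_j$ and $G_2$ admissible. This proves (2), and (1) for $q=1$.

Using normalized compositions, we see that $\cR_S^q$ contains the components of its elements. Lemma~\ref{le:comp} gives $\delta_b\cR_S^q\subset\cR_S^{q+1}$. Now (1) follows from Proposition~\ref{prop:gen}.

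In the same way, (3) reduces to the components of $\delta_b(Y\psi)$, where $Y=g_1g_2/x_\alpha$, $\psi\in E_*$, and $s_\alpha$ fixes $b$. By \eqref{eq:delta},
$$
\delta_b(Y\psi)=(\delta_bY)\psi-\sum_{a\neq b}\frac{(Y-s_{ab}Y)(\psi-s_{ab}\psi)}{x_b-x_a}.
$$
It is thus enough to show that $Z=(Y-s_\beta Y)\psi'/x_\beta$ lies in $\cR_S^2$ whenever $\beta\neq\pm\alpha$ and $\psi'\in E_*$ is $\beta$-odd. By Lemma~\ref{le:odd}, $\cR_S^2$ contains every element of $U^2_{S*}$ of type (iii) with $j\in S$.

Suppose that $\alpha\perp\beta$. We may take $g_1$ and $g_2$ to be eigenvectors of $s_\beta$. Then $Z=0$ unless exactly one of them, say $g_1$, is $\beta$-odd. In that case $Z=(g_2/x_\alpha)(2g_1\psi'/x_\beta)$ is of type (iii).

Otherwise, change signs so that $\gamma=-\alpha-\beta$ is a root, and write $3$ for $*$. Let $\tau$ be the $3$-cycle with $\tau\alpha=\beta$ and $\tau\beta=\gamma$. Define $A_j,B_j,C_j\in E_j$ by
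$$
B_j=\tau A_j,\quad C_j=\tau B_j,\qquad A_1=g_1,\quad A_2=g_2,\quad B_3=\psi'.
$$
These vectors transform under $\langle s_\alpha,s_\beta\rangle$ as $\alpha,\beta,\gamma$ do. In particular, $\sigma_j=A_j+B_j+C_j$ is odd for all three roots, and
$$
Z=\frac{B_3}{x_\beta}\Big(\frac{A_1A_2}{x_\alpha}+\frac{C_1C_2}{x_\gamma}\Big).
$$
Since $\frac1{x_\alpha x_\beta}+\frac1{x_\alpha x_\gamma}+\frac1{x_\beta x_\gamma}=0$, we have
\begin{multline*}
Z+\frac{A_1}{x_\alpha}\Big(\frac{B_2B_3}{x_\beta}+\frac{C_2C_3}{x_\gamma}\Big)+\frac{C_2}{x_\gamma}\Big(\frac{A_1A_3}{x_\alpha}+\frac{B_1B_3}{x_\beta}\Big)\\
=\frac{A_1}{x_\alpha}\cdot\frac{\sigma_2B_3}{x_\beta}+\frac{A_1}{x_\alpha}\cdot\frac{C_2\sigma_3}{x_\gamma}+\frac{C_2}{x_\gamma}\cdot\frac{\sigma_1B_3}{x_\beta}.
\end{multline*}
Each of the five terms other than $Z$ is admissible, and is of type (iii) with $j=1$ or $j=2$. Hence $Z\in\cR_S^2$.
\end{proof}

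\section{The recursion formula}\label{se:6}

\begin{Proposition}\label{prop:bound}
Let $\phi$ be a nonzero linear form on $U_F^p$, extended by zero to the other ranks.
\begin{enumerate}
\item If $\phi$ vanishes on $\cD_F^0$, then $|F|\leq2p$.
\item If $\phi$ vanishes on $\cD_F$, then $|F|\leq p+1$.
\item If $\phi$ vanishes on $\cH_F$, then $|F|\leq p$.
\end{enumerate}
\end{Proposition}

\begin{proof}
We prove the three statements together by induction on $|F|$. They are trivial for $F=\varnothing$, so let $F\neq\varnothing$ and suppose that $\phi$ vanishes on $\cD_F^0$.

For $\varnothing\neq S\subset F$ and $G\in U^q_{S*}$, define a linear form on $U^{p-q}_{F\setminus S}$ by
$$
\phi_G(f)=\phi(G\circ f).
$$
Some $\phi_G$ is nonzero: take $S=F$ and $G=f1_*$ with $\phi(f)\neq0$. Among the triples $(q,S,G)$ with $\phi_G\neq0$, choose one with $q$ minimal and, for this $q$, with $|S|$ maximal.

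We have $q\geq1$, since $G\circ f\in\cD_F^0$ when $q=0$. By associativity and the minimality of $q$, $\phi_{G'}=0$ for all $G'\in\cR_S^q$. Lemma~\ref{le:red}(1) therefore gives $|S|\leq2$.

For $g\in E_j$ we have $G\circ(gf)=(G\circ g1_*)\circ f$. By the maximality of $S$, it follows that $\phi_G$ vanishes on $\cD^0_{F\setminus S}$. By induction $|F|-2\leq2(p-q)$, which proves (1).

Now suppose that $\phi$ vanishes on $\cD_F$. By associativity, composition with $G$ takes elements of type (ii) to elements of type (ii). So $\phi_G$ vanishes on $\cD_{F\setminus S}$, and induction gives
\begin{equation}\label{eq:ind}
|F|\leq p+1+|S|-q.
\end{equation}
This proves (2) unless $q=1$ and $|S|=2$. In that case Lemma~\ref{le:red}(2) allows us to take $G=Yv_*$ with $v\in W$. Then $\phi_G(f)=\phi(Y\,v(f))$, which vanishes on $\cH_{F\setminus S}$ by Lemma~\ref{le:Y}. Statement (3) for $F\setminus S$ gives $|F|-2\leq p-1$, and (2) is proved.

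Finally, suppose that $\phi$ vanishes on $\cH_F$. Then $q\geq2$. Indeed, if $q=1$, every spanning element of $U^1_{S*}$ considered in Lemma~\ref{le:red} has the form $hG_0/x_\alpha$, with $h\in E_j$ $\alpha$-odd, $j\in S$, and $G_0$ of rank $0$. So $G\circ f$ would be a sum of elements of type (iii).

Thus \eqref{eq:ind} proves (3) unless $q=|S|=2$. In that case Lemma~\ref{le:red}(3) allows us to take $G=uv_*$, with $u\in U_S^2$ and $v\in W$. Since $u\,\cH_{F\setminus S}\subset\cH_F$, the form $\phi_G$ vanishes on $\cH_{F\setminus S}$. By induction $|F|-2\leq p-2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Let $F=\{1,\ldots,m-1\}$ and $p=n-1$. If $m\geq n+2$ then $|F|\geq p+2$, so $U_F^p\subset\cD_F$ by Proposition~\ref{prop:bound}(2).

Write $w_{(i)}$ for the copy of $w$ in $E_i$. After a right translation of $G$ in $E_*$, an element $G\circ(v_{(i)}v'_{(j)})$ takes the form $G'\circ(w_{(i)}1_{(j)})$. Applying Theorem~\ref{thm:real} for $m$ and for $m-1\geq3$ edges, we find polynomials $Q_{ij}^w\in\cP_{m-1}$ with
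\begin{equation}\label{eq:system}
\rho(P)=\sum_{i<m}\sum_ww_{(i)}\,\rho(Q_{im}^w)+\sum_{i<j<m}\sum_w\rho(Q_{ij}^w)\circ\big(w_{(i)}1_{(j)}\big).
\end{equation}
In the second sum the merged edge plays the role of $*$.

Insert \eqref{eq:system} in \eqref{eq:res}. A term of the first sum is supported on $w_i=w$, where edges $i$ and $m$ contribute $\lambda_m+w\lambda_i$ to $\xi_\bw$. A term of the second sum is supported on $w_i=w_jw$, where edges $i$ and $j$ contribute $w_j(\lambda_j+w\lambda_i)$. In both cases, formula \eqref{eq:res} for $m-1$ edges identifies the term with $\int_{\M(\lambda_{ij}^w)}Q_{ij}^w$.

The system \eqref{eq:system} does not involve $\lambda$. Solving it for $P$ in a basis of $\cP_m$ defines the maps $R_{ij}^w$. If $m\geq2n$, then $|F|>2p$, and by Proposition~\ref{prop:bound}(1) the second sum can be omitted.
\end{proof}

\section{Examples and sharpness}\label{se:7}

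\begin{Example}\label{ex:euler}
Since $\Delta(c_i)_\bw=\sgn(w_i)\Delta(x)$, formula \eqref{eq:res} gives
$$
\int_{\M(\lambda)}\Delta(c_i)\,Q=\sum_{w\in W}\ \int_{\M(\lambda_{im}^w)}Q\big|_{c_{i,a}=c_{m,w(a)}}.
$$
By symmetry, any pair of edges can be used. Let $n=2$ and $\lambda_i=(\alpha_i,-\alpha_i)$. Then $\Delta(c_i)$ is the $i$-th Chern class of \cite{AG}, and changing the sign of $\alpha_i$ reverses both this class and the orientation. Take a monomial with exponents $k_1,\ldots,k_m$, where $k_m\geq1$, and merge edge $m$ into edge $m-1$. The term for $\alpha_{m-1}+\alpha_m$ has coefficient $1$. The term for $|\alpha_{m-1}-\alpha_m|$ has coefficient
$$
(-1)^{k_m-1}\sgn(\alpha_{m-1}-\alpha_m)^{k_{m-1}+k_m}.
$$
This is the recursion of \cite[Theorem 1.1]{AG}.
\end{Example}

For $m\geq3$, the closed polygons with generic regular spectra are dense among all closed polygons. Indeed, those with regular edges and only scalars in their common commutant are dense. At such a polygon the tangent spaces to the $m$ orbits span the traceless Hermitian matrices, so the map to $\lambda$ is a submersion.

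\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Let $k=m-1\leq n$. Choose unit vectors $v_1,\ldots,v_k\in\C^n$ with all mutual inner products equal to $\frac12$. Put $A_i=v_iv_i^*$ for $i\leq k$ and $A_m=-\sum_{i\le k}A_i$. Let $\lambda^0$ consist of the spectra of their traceless parts.

Any closed polygon with these spectra is again given by $k$ unit vectors $v_i$. Their Gram matrix has eigenvalues $\frac{k+1}2,\frac12,\ldots,\frac12$. Subtracting $\frac12I$ leaves a Hermitian matrix of rank one with diagonal entries $\frac12$, so $|\langle v_i,v_j\rangle|=\frac12$ for $i\neq j$. Hence no two of $A_1,\ldots,A_k$ commute. Moreover, $\langle-A_mv_i,v_i\rangle=\frac{k+3}4$ is not an eigenvalue of $-A_m$, so $A_m$ commutes with none of them.

By compactness, no polygon with spectra near $\lambda^0$ has two commuting edges. By density, there is a generic regular $\lambda$ near $\lambda^0$ with $\M(\lambda)\neq\varnothing$. A point of $\M(\lambda_{ij}^w)$ would give a polygon in $\M(\lambda)$ with $[A_i,A_j]=0$, so all these spaces are empty. Since $\M(\lambda)$ has nonzero volume, some $P\in\cP_m$ has nonzero integral, and \eqref{eq:main} fails.
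\end{proof}

\begin{Example}
Let $m\geq n+2$, and suppose that $m$ Hermitian $n\times n$ matrices have sum zero. Then they can be replaced by matrices with the same spectra and sum zero, two of which commute. For generic regular spectra this follows from \eqref{eq:main}, applied to a class with nonzero integral. The general case follows by density and compactness. The preceding proof shows that the bound $n+2$ is optimal here as well.
\end{Example}

\section{Other compact groups}\label{se:8}

Let $K$ be a compact connected semisimple group, which we may take to be adjoint, with maximal torus $T$ and Weyl group $W$. Now $\M(\lambda)$ is the quotient of a product of $m$ coadjoint orbits, and $\Delta$ is the product of the positive roots. The space $\cP_m$ consists of the polynomials of degree $(m-2)N-r$ on $m$ copies of the Lie algebra of $T$. We call $\lambda$ generic if no $\xi_\bw$ lies on a hyperplane spanned by roots, and then $\M(\lambda)$ is an orbifold. Formula \eqref{eq:vol} holds with the same proof, and differentiation gives
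\begin{equation}\label{eq:gen}
\int_{\M(\lambda)}P=(-1)^N\sum_\bw\varepsilon(\bw)\big(P_\bw\,\Delta^{2-m}\big)^\vee(\xi_\bw).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $\mathcal X=(K/T)^{m-1}$, with the diagonal action of $T_\C$. Taking the last set of variables as equivariant parameters, $\cP_m$ maps onto the rational equivariant Chow group of $\mathcal X$ in dimension $N+r$. Up to a fixed sign, $\varepsilon(\bw)P_\bw\Delta^{2-m}$ is $\Delta$ times the equivariant multiplicity of the class of $P$ at the fixed point $\bw$.

We use Brion's presentation \cite[Theorem 2.1]{Br}. The equivariant Chow group is generated, over the polynomials in the characters, by the invariant subvarieties $Z$. If $f$ is a rational eigenfunction on $Z$ of weight $\chi$, then $\chi[Z]=[\operatorname{div}f]$.

Suppose that $Z$ is fixed pointwise by a nontrivial subtorus. The denominators of its multiplicities then involve only roots vanishing on that subtorus. The corresponding distributions are supported on proper subspaces spanned by roots, so all multiples of $[Z]$ contribute zero to \eqref{eq:gen}. For any other $Z$, some positive multiple of each character is the weight of a rational eigenfunction. By induction on $\dim Z$, we are reduced to $P=[Z]$ with $\dim Z=N+r$.

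The torus $T_\C^{m-1}$ acts on $\mathcal X$ and commutes with $T_\C$. Taking successive flat limits under a basis of its one-parameter subgroups, and passing to components, we may assume that $Z$ is invariant under $T_\C^{m-1}$. The orbit of a point of $Z$ is then a product of $m-1$ orbits, of total dimension at most $N+r<m-1$. One of these orbits is a fixed point. Since $Z$ is irreducible, it is the product of a fixed point $w$ in some factor $i$ with a subvariety $Z'$ of the remaining factors. By \eqref{eq:gen},
$$
\int_{\M(\lambda)}[Z]=\pm\int_{\M(\lambda_{im}^w)}[Z'],
$$
with a sign independent of $\lambda$. None of these reductions involves $\lambda$, and the theorem follows.
\end{proof}

\begin{thebibliography}{NPZ}

\bibitem[AG]{AG} J. Agapito and L. Godinho, \emph{Intersection numbers of polygon spaces}, Trans. Amer. Math. Soc. \textbf{361} (2009), 4969--4997.

\bibitem[Bo]{Bo} R. Borcherds, \emph{Vertex algebras, Kac--Moody algebras, and the Monster}, Proc. Nat. Acad. Sci. U.S.A. \textbf{83} (1986), 3068--3071.

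\bibitem[Br]{Br} M. Brion, \emph{Equivariant Chow groups for torus actions}, Transform. Groups \textbf{2} (1997), 225--267.

\bibitem[BV]{BV} M. Brion and M. Vergne, \emph{Arrangement of hyperplanes I: Rational functions and Jeffrey--Kirwan residue}, Ann. Sci. \'Ecole Norm. Sup. \textbf{32} (1999), 715--741.

\bibitem[CV]{CV} W. Crawley-Boevey and M. Van den Bergh, \emph{Absolutely indecomposable representations and Kac--Moody Lie algebras}, Invent. Math. \textbf{155} (2004), 537--559.

\bibitem[GL]{GL} H. Garland and J. Lepowsky, \emph{Lie algebra homology and the Macdonald--Kac formulas}, Invent. Math. \textbf{34} (1976), 37--76.

\bibitem[GJT]{GJT} J. Gross, D. Joyce and Y. Tanaka, \emph{Universal structures in $\C$-linear enumerative invariant theories}, SIGMA \textbf{18} (2022), 068.

\bibitem[HK]{HK} J.-C. Hausmann and A. Knutson, \emph{The cohomology ring of polygon spaces}, Ann. Inst. Fourier \textbf{48} (1998), 281--321.

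\bibitem[JJ]{JJ} L. Jeffrey and J. Ji, \emph{Intersection pairings in the $N$-fold reduced product of adjoint orbits}, arXiv:1903.02442.

\bibitem[JK]{JK} L. Jeffrey and F. Kirwan, \emph{Localization for nonabelian group actions}, Topology \textbf{34} (1995), 291--327.

\bibitem[Kac]{Kac} V. Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed., Cambridge University Press, 1990.

\bibitem[Ko]{Ko} H. Konno, \emph{The intersection pairings on the configuration spaces of points in the projective line}, J. Math. Kyoto Univ. \textbf{41} (2001).

\bibitem[Mo]{Mo} I. Motorin, \emph{Kac--Moody algebras in Deligne's category}, arXiv:2406.13841.

\bibitem[NP]{NP} I. Nekrasov and G. Panina, \emph{Compactifications of $M_{0,n}$ associated with Alexander self-dual complexes: Chow ring, $\psi$-classes and intersection numbers}, arXiv:1808.08600.

\bibitem[NPZ]{NPZ} I. Nekrasov, G. Panina and A. Zhukova, \emph{Intersection numbers of Chern classes of tautological line bundles on the moduli spaces of flexible polygons}, arXiv:1707.04144.

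\bibitem[SV]{SV} V. Schechtman and A. Varchenko, \emph{Arrangements of hyperplanes and Lie algebra homology}, Invent. Math. \textbf{106} (1991), 139--194.

\bibitem[Sn]{Sn} A. Snowden, \emph{Syzygies of Segre embeddings and $\Delta$-modules}, Duke Math. J. \textbf{162} (2013), 225--277.

\bibitem[ST]{ST} T. Suzuki and T. Takakura, \emph{Asymptotic dimension of invariant subspace in tensor product representation of compact Lie group}, J. Math. Soc. Japan \textbf{61} (2009), 921--969.

\bibitem[T]{T} T. Takakura, \emph{Intersection theory on symplectic quotients of products of spheres}, Internat. J. Math. \textbf{12} (2001), 97--111.

\bibitem[W]{W} J. Weitsman, \emph{Geometry of the intersection ring of the moduli space of flat connections and the conjectures of Newstead and Witten}, Topology \textbf{37} (1998), 115--132.

\end{thebibliography}

\end{document}
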